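\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Lc}{L_{\textup{coded}}}

\begin{document}

\title{The Tradeoff between Computation and Communication under Nonlinear Coding of the Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a distributed computation communicate less if its nodes hold coded results instead of replicated ones? With $K$ nodes and $r$-fold replication, the optimal communication load is $\frac1r(1-\frac rK)$. Once the stored data may be coded, the best known converse loses a factor of about $2$. The same factor is the main open gap in coded caching.

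We close this gap, asymptotically in $r$ and in the storage size, for every scheme that is local in at least one of its two phases. Either the Map phase encodes small blocks of output functions separately, or the Shuffle phase uses only the blocks that were requested. The other phase is unrestricted, and neither phase needs to be linear. In particular, the Maddah-Ali--Niesen caching scheme is asymptotically optimal among all schemes that encode each file separately, and among all schemes whose broadcast depends only on the requested files.

For schemes with no restriction at all, we reduce the gap to $3/2$ in the same regime. We also prove that Shannon-type inequalities cannot certify a gap below $9/8$ for this unrestricted class.
\end{abstract}

\section{Introduction}
Li, Maddah-Ali, Yu and Avestimehr~\cite{CDC} showed that computation and communication in MapReduce are inversely proportional. If each input file is mapped at $r$ out of $K$ nodes, then their Coded Distributed Computing (CDC) scheme attains the communication load
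\begin{equation}\label{eq:cdc}
\Lc(r)\triangleq \frac1r\Big(1-\frac rK\Big),
\end{equation}
and no shuffling scheme does better.

Their converse assumes that the redundancy is \emph{repetition}: a node knows an intermediate value either completely or not at all. Redundancy can take many other forms. When the Map functions are linear, for example, a node can run them on coded files~\cite{Lee}, and then holds combinations of intermediate values. We therefore ask the following question.
\begin{itemize}
\item \emph{Is \eqref{eq:cdc} a law of redundancy, or only a law of repetition?}
\end{itemize}
This is the computing form of a question that has been open since coded caching was introduced~\cite{MN}: how much is coded placement worth? For $1\ll r\ll K$, the known converses leave room for halving the load~\cite{YMA2}. They do so even if every node applies one fixed encoder to each output function separately.

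Our main result is that no such gain exists when the scheme is local in either phase. Partition the $Q$ output functions into blocks of size $o(Q)$. Suppose that the nodes encode the blocks separately, or that the shuffled data depends only on the blocks containing requested functions. Then
\[
L\ \geq\ (1-o(1))\,\Lc(r)
\]
as $r$ and the storage per node grow, uniformly in $r/K$. All encoders and decoders may be nonlinear. Thus a scheme that improves on CDC by a constant factor would have to mix a constant fraction of all output functions in storage, \emph{and} transmit data from blocks that nobody requested.

The proof reveals many shuffle transcripts to an observer, and measures how much each of them says about the contents of one node. The requests behind these transcripts are drawn from P\'olya urns. A node then almost always repeats an earlier request, yet its repeated requests can be compared with new ones. Integrating over the amount of side information given to the observer yields the sharp constant.

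We do not settle the fully unrestricted problem. For it, the same inequality reduces the gap from $2$ to $3/2$. We also construct a polymatroid which satisfies every constraint of the unrestricted problem at load $\frac{8}{9r}$. Hence the locality assumption cannot be removed by any argument that uses only Shannon-type inequalities in the variables of the problem.

\noindent\textbf{Related Works.} Coded caching was introduced in~\cite{MN}, and its device-to-device version in~\cite{JCM}. Under uncoded storage, exact converses are known for caching~\cite{WTP,YMA1} and for distributed computing~\cite{CDC}; see~\cite{KNL} for a common treatment. Coded placement is known to help when the caches are small~\cite{TC,GV}.

For arbitrary placement, the multiplicative gap was reduced from $12$~\cite{MN} to $4$~\cite{GR} and $2.315$~\cite{WBW}. Yu, Maddah-Ali and Avestimehr~\cite{YMA2} obtained $2.00884$, and $2$ for large libraries. For large libraries they also found the exact tradeoff when $K\leq5$, and when $r$ is at least about $K/2$. Their paper is the closest to ours. We use the sequential decoding step of~\cite{WBW,YMA2}, and the idea of exploiting repeated requests while conditioning on files also appears in~\cite{YMA2}. Tian~\cite{Tian} studied the best bounds that follow from Shannon-type inequalities by linear programming; Theorem~3 below limits that method for all system sizes. Our integration over side information is the chain-rule identity behind the area theorem of coding theory~\cite{AKB}. The urn process is that of Blackwell and MacQueen~\cite{BM}, whose partition law is Ewens' formula~\cite{Ewens}.

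\section{Problem Formulation}
We write $[n]=\{1,\ldots,n\}$. As in~\cite{CDC}, there are $K$ nodes, $N$ input files and $Q$ output functions. Output function $q$ is computed from the vector $V_q=(v_{q,1},\ldots,v_{q,N})$ of its $T$-bit intermediate values. The vectors $V_1,\ldots,V_Q$ are independent and uniform on $F=NT$ bits. We let $V=(V_1,\ldots,V_Q)$.

\noindent\textbf{Map Phase:} Node $k$ obtains a string $Z_k$ of $m_k$ bits, which is an arbitrary function of $V$.

\begin{definition}[Computation Load]
The computation load is $r\triangleq\frac{m_1+\cdots+m_K}{QF}$, where $0<r\leq K$. We write $\mu\triangleq r/K$ for the storage fraction, and $M\triangleq\mu Q$ for the average storage per node in units of $F$ bits. \hfill$\Diamond$
\end{definition}

If every node maps a set of uncoded files, this is the computation load of~\cite{CDC}.

\noindent\textbf{Shuffle Phase:} After the Map phase, an assignment $d=(d_1,\ldots,d_K)\in[Q]^K$ is announced. It asks Node $k$ to compute output function $d_k$, which we call the \emph{request} of Node $k$. A transcript $X_d$ of $RF$ bits is then multicast. We allow $X_d$ to be any function of $V$. Our converses therefore cover interactive protocols among the nodes, as well as a server that knows all the data.

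\noindent\textbf{Reduce Phase:} For every $d$, Node $k$ recovers $V_{d_k}$ from $(X_d,Z_k)$.

\begin{definition}[Communication Load]
The communication load is $L\triangleq R/K$, the length of the transcript divided by the $KF$ requested bits. \hfill$\Diamond$
\end{definition}

Note that $L=\Lc(r)$ corresponds to $R=\frac{1-\mu}{\mu}$. Note also that this model is the coded caching problem of~\cite{MN}, with $Q$ files, average cache size $M$ and peak rate $R$.

\begin{definition}[Local Scheme]
A scheme is \emph{$w$-local} if $[Q]$ can be partitioned into blocks of at most $w$ functions so that at least one of the following holds.
\begin{enumerate}
\item[(A)] Each $Z_k$ is a concatenation of strings, one per block, each of which is a function of the vectors $V_q$ in its block.
\item[(B)] Each $X_d$ is a function of the vectors $V_q$ in the blocks that meet $\{d_1,\ldots,d_K\}$. \hfill$\Diamond$
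\end{enumerate}
\end{definition}

In~\cite{CDC} the assignment is fixed, and Node $j$ needs the batch $W_j$ of intermediate values of its $Q/K$ functions. A coded Map phase must then be prevented from using the assignment, since otherwise Node $j$ would simply store $W_j$. We call such a Map phase \emph{oblivious} if Node $k$ holds $(\phi_k(W_1),\ldots,\phi_k(W_K))$ for an arbitrary function $\phi_k$. Decoding must succeed for all values of the batches, and both loads are normalized by $QF$ as in~\cite{CDC}. Mapping uncoded files is oblivious. So is running linear Map functions, the same for every file, on linear combinations of files.

\section{Main Results}
\begin{theorem}
For every $\delta>0$ there is a constant $C$ such that every $w$-local scheme with $\min\{r,M,Q/w\}\geq C$ satisfies
\[
L\ \geq\ (1-\delta)\,\frac1r\Big(1-\frac rK\Big).
\]
\end{theorem}

We prove Theorem~1 in Section~V.

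\begin{remark}
Theorem~1 is asymptotically tight. CDC, applied to the $K$ requests as if they were distinct functions, is $1$-local. It achieves $\Lc(r)$ for integer $r$, and the linear interpolation of these values otherwise~\cite[Theorem~1]{CDC}. The interpolation equals $(1+O(1/r))\Lc(r)$. \hfill$\square$
\end{remark}

\begin{corollary}
For every $\delta>0$ there is a constant $C$ such that, in the fixed-assignment framework of~\cite{CDC}, every scheme with an oblivious Map phase and $r\geq C$ has $L\geq(1-\delta)\Lc(r)$, for all values of $K$, $N$, $Q$ and $T$.
\end{corollary}

\begin{proof}
Take any number of vectors $V_q$, each as long as a batch. Let Node $k$ store $\phi_k(V_q)$ for every $q$, and serve the assignment $d$ by running the given shuffle on $W_j=V_{d_j}$. This is a $1$-local scheme with the same $r$ and $L$, and with $Q$ and $M$ as large as we wish. Theorem~1 applies to it.
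\end{proof}

\begin{remark}
In coded caching, the rate $\frac{Q-M}{M}$ is always achievable with uncoded placement and a broadcast that involves only requested files~\cite{MN,YMA1}. By Theorem~1, as $M$ and $KM/Q$ grow, this rate is asymptotically optimal among all schemes that encode each file separately, whatever the delivery. It is also asymptotically optimal among all schemes whose broadcast depends only on the requested files, whatever the placement. \hfill$\square$
\end{remark}

\begin{theorem}
For every $\delta>0$ there is a constant $C$ such that every scheme with $\min\{r,M\}\geq C$ satisfies
\[
L\ \geq\ \Big(\frac23-\delta\Big)\,\frac1r\Big(1-\frac rK\Big).
\]
\end{theorem}

We prove Theorem~2 in Section~VI.

\begin{remark}
Theorems~1 and~2 remain true if we allow an error probability that vanishes as $F\to\infty$ for fixed $K$ and $Q$. The proofs use decodability only through finitely many applications of $H(V_{d_k}|X_d,Z_k)=0$, with weights that do not depend on $F$. Fano's inequality replaces each of them by an $o(F)$ term. In Lemma~1, one fixes the unused vectors to a value at which the sum of all error probabilities is at most its average. \hfill$\square$
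\end{remark}

The last result explains why the two theorems differ. A \emph{polymatroid} is a nondecreasing submodular set function $h$ with $h(\emptyset)=0$. The Shannon-type inequalities are the linear inequalities that hold for all polymatroids.

\begin{theorem}
For all $K$, $Q$ and $M>0$, there is a polymatroid $h$ on the set of symbols $\{V_q\}\cup\{Z_k\}\cup\{X_d\}$ such that
\begin{enumerate}
\item $h(\{V_q:q\in\mathcal S\})=|\mathcal S|$ for all $\mathcal S\subseteq[Q]$, and the whole ground set has value $Q$;
\item $h(Z_k,X_d,V_{d_k})=h(Z_k,X_d)$ for all $k$ and $d$;
\item $h(Z_k)\leq M$ and $h(X_d)\leq\frac{8Q}{9M}$ for all $k$ and $d$.
\end{enumerate}
Consequently, Shannon-type inequalities in these variables cannot prove a lower bound larger than $\frac{8}{9r}$ on the load of unrestricted schemes.
\end{theorem}

We prove Theorem~3 in Section~VII.

\section{Illustrative Example and Idea of the Proof}
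From now on, entropies are measured in units of $F$ bits.

\begin{example}[MDS-coded Map outputs]
Split each $V_q$ into $n$ parts, encode them with a $(K,n)$ MDS code, and give the $k$th coded part to Node $k$. Then $\mu=1/n$. The standard converse lets the nodes decode distinct requests one after another, and gives
\[
R\ \geq\ \sum_{s\geq1}H(V_1|Z_1,\ldots,Z_s)=\sum_{s=1}^{n}\Big(1-\frac sn\Big)=\frac{n-1}{2}.
\]
CDC needs $R=n-1$. With uncoded storage and many nodes, the contents of the nodes must overlap. The $s$th term is then on average at least about $(1-\mu)^s$, and the sum is tight. Coding removes the overlap, and half of the bound is lost. \hfill$\square$
\end{example}

We now describe informally how to recover the other half, for small $\mu$ and separately encoded functions. An observer knows all but a fraction $\gamma$ of the vectors $V_q$, and is shown transcripts one at a time. Let $e(i,\gamma)$ be the entropy of an unknown vector after $i$ transcripts.

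Node $k$ must be able to cancel enough of the next transcript to decode a vector of entropy about $e(i,\gamma)$. This suggests that the transcript tells the observer at least that much about $Z_k$. The observer's uncertainty about $Z_k$ is at most $\gamma M$, so we expect
\[
\gamma M\ \gtrsim\ \sum_i e(i,\gamma).
\]
By the chain rule, $\int_0^1e(i,\gamma)\,d\gamma$ is the fraction of $H(V)$ that remains after $i$ transcripts, which is at least $1-iR/Q$. Integrating over $\gamma$ gives $M/2\gtrsim Q/(2R)$, that is, $R\gtrsim1/\mu$.

The difficulty lies in the first step. If Node $k$ makes a new request, then the part of the transcript that it cancels is masked by the requested vector, and the observer learns nothing about $Z_k$. If it repeats an old request, then it has nothing new to decode. Lemma~2 below compares these two situations.

\section{Converse of Theorem 1}
We first reduce to a convenient regime. We call a sequence of schemes \emph{regular with limit} $(\bar\mu,\bar R)$ if the output functions are partitioned into $B$ blocks of equal size, and
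\[
K\to\infty,\qquad B\to\infty,\qquad \limsup\mu\leq\bar\mu\in(0,1),\qquad R\to\bar R<\infty .
\]

\begin{lemma}
Let $0<\delta<c\leq1$. Consider a sequence of schemes, each with a partition into blocks of size at most $w$, such that $\min\{r,M,Q/w\}\to\infty$ and $R<(c-\delta)\frac{1-\mu}{\mu}$. Then there is a regular sequence whose limit satisfies $\bar R<c\,\frac{1-\bar\mu}{\bar\mu}$. If the given schemes satisfy (A), or satisfy (B), then so do the new schemes with respect to their $B$ blocks.
\end{lemma}

Next we define the quantities that enter the converse. Consider a scheme with $B$ equal blocks, and let $U_b$ be the collection of the vectors $V_q$ in block $b$. Let $\pi$ be a uniformly random ordering of the nodes, $\sigma$ a uniformly random ordering of the blocks, and $d$ a uniformly random assignment, all independent. Entropies are always computed for fixed values of such auxiliary random choices, and $\E$ averages over these choices. We let
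\[
\bZ_s=(Z_{\pi(1)},\ldots,Z_{\pi(s)}),\qquad \bU_n=(U_{\sigma(1)},\ldots,U_{\sigma(n)}),
\]
and define
\begin{align*}
\psi_s(n)&\triangleq\frac1Q\,\E H(V|\bZ_s,\bU_n), & f_s&\triangleq\psi_s(0),\\
a_s&\triangleq\frac2B\sum_{n=0}^{B}\psi_s(n), & y_s&\triangleq\E H(X_d|\bZ_s,V_{d_{\pi(1)}},\ldots,V_{d_{\pi(s)}}).
\end{align*}
Since $\E H(\bZ_s)\leq s\mu Q$, we have
\begin{equation}\label{eq:basic}
f_s\geq1-s\mu,\qquad a_0=1+\tfrac1B,\qquad y_0\leq R .
\end{equation}
Conditioning on $Z_{\pi(s+1)}$ and letting Node $\pi(s+1)$ decode gives
\begin{equation}\label{eq:seq}
y_s-y_{s+1}\ \geq\ \E H(V_{d_{\pi(s+1)}}|\bZ_{s+1},V_{d_{\pi(1)}},\ldots,V_{d_{\pi(s)}}).
\end{equation}
For $s=0$, subadditivity of entropy turns this into
\begin{equation}\label{eq:y1}
y_1\leq R-f_1 .
\end{equation}

The following lemma is the main step of the paper.

\begin{lemma}
Fix an integer $s\geq0$ and positive numbers $\lambda$, $R_0$ and $\eta$. If $K$ and $B$ are sufficiently large in terms of these four numbers, then every scheme with $B$ equal blocks and $R\leq R_0$ satisfies
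\[
a_s-a_{s+1}\ \geq\ 2\lambda f_{s+1}-\lambda^2y_{s+1}-\eta .
\]
This remains true if the $Z_k$ are arbitrary finite random variables jointly distributed with $V$, provided that each $X_d$ is a function of $V$ and decoding succeeds.
\end{lemma}

We first deduce Theorem~1, and then prove the two lemmas.

\noindent\emph{Proof of Theorem~1.} Suppose that the theorem fails for some $\delta\in(0,1)$. After passing to a subsequence, the counterexamples all satisfy (A) or all satisfy (B). Lemma~1 with $c=1$ gives a regular sequence with the same property and with $\bar R<\frac{1-\bar\mu}{\bar\mu}$.

\emph{Case (A).} Each block is absent from $\bU_n$ with probability $1-n/B$. Hence
\[
\psi_0(n)-\psi_1(n)\leq\frac1Q\,\E H(Z_{\pi(1)}|\bU_n)\leq\mu\Big(1-\frac nB\Big).
\]
Summing over $n$, and using \eqref{eq:basic} and \eqref{eq:y1}, we obtain
\begin{equation}\label{eq:three}
a_0-a_1\leq\bar\mu+o(1),\qquad f_1\geq1-\bar\mu-o(1),\qquad y_1\leq\bar R-(1-\bar\mu)+o(1).
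\end{equation}
Lemma~2 with $s=0$ and $\lambda=\frac{\bar\mu}{1-\bar\mu}$ now yields, in the limit,
\[
\bar\mu\ \geq\ 2\bar\mu-\frac{\bar\mu^2}{(1-\bar\mu)^2}\big(\bar R-(1-\bar\mu)\big).
\]
This rearranges to $\bar R\geq(1-\bar\mu)+\frac{(1-\bar\mu)^2}{\bar\mu}=\frac{1-\bar\mu}{\bar\mu}$, a contradiction.

\emph{Case (B).} For $0\leq n<B$, let $\tau(n)=\frac BQ\,\E I(U_{\sigma(n+1)};Z_{\pi(1)}|\bU_n)$. The blocks are independent and their order is uniform, so $\tau(n)$ is nondecreasing. The chain rule gives $\sum_n\tau(n)\leq\mu B$. With $B'=\lfloor\sqrt B\rfloor$, it follows that
\[
\tau(n)\leq\mu'\triangleq\frac{\mu B}{B-B'}\qquad\text{for all }n<B'.
\]

Choose a uniformly random set of $B'$ blocks, and allow requests only from these blocks. By (B), the transcripts are functions of the chosen blocks. We leave the $Z_k$ unchanged. Both \eqref{eq:y1} and the last sentence of Lemma~2 apply to this restricted system. They are linear in $a_0,a_1,f_1,y_1$, so they also hold after averaging over the choice of blocks. The averaged quantities of the restricted system satisfy
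\[
\psi_0(n)-\psi_1(n)=\frac1{B'}\sum_{n'=n}^{B'-1}\tau(n')\leq\mu'\Big(1-\frac n{B'}\Big).
\]
Thus $f_1\geq1-\mu'$ and $a_0-a_1\leq\mu'(1+1/B')$. Since $\limsup\mu'\leq\bar\mu$, the bounds \eqref{eq:three} hold again, and we reach the same contradiction. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Lemma~1.} For all $q$ and $k$ we have $R\geq H(V_q|Z_k)$, and averaging gives $R\geq1-\mu$. The hypothesis therefore forces $\mu<c-\delta$. Pass to a subsequence on which $\mu\to\mu_0<1$. If $\mu_0>0$, let $g=1$ and $\bar\mu=\mu_0$. If $\mu_0=0$, let $\bar\mu=\delta/2$ and $g=\lfloor\bar\mu/\mu\rfloor$. In both cases $g\mu\to\bar\mu$ and $g\mu\leq1$. Hence $K/g\geq r\to\infty$ and $Q/g\geq M\to\infty$.

\emph{Merging nodes.} Discard the $K\bmod g$ nodes with the largest storage, and merge the others into groups of $g$. The groups are the new nodes. Their average storage is at most $g\mu QF$ bits.

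\emph{Merging functions.} Let $B=\lfloor\sqrt{Q/(w+g)}\rfloor$, so that $B\to\infty$ and $B(w+g)=o(Q)$. Place the original blocks one at a time into the currently smallest of $B$ bins. Every bin then holds at least $Q/B-w$ functions. In each bin, choose $\lfloor(Q/B-w)/g\rfloor$ disjoint bundles of $g$ functions. The bundles are the new output functions, and the bins are the new blocks. Fix the remaining $o(Q)$ vectors $V_q$ to constants.

When a group requests a bundle, its $j$th member requests the $j$th function of that bundle, and the discarded nodes repeat one of these requests. The new scheme has storage fraction at most $(1+o(1))g\mu$. Its transcript length is $R/g$, in units of bundles. Conditions (A) and (B) are inherited because every original block lies within one bin.

If $\mu_0>0$, then $\limsup R/g\leq(c-\delta)\frac{1-\bar\mu}{\bar\mu}$. If $\mu_0=0$, then $\limsup R/g\leq\frac{c-\delta}{\bar\mu}$. Both bounds are smaller than $c\,\frac{1-\bar\mu}{\bar\mu}$. Passing to a subsequence on which $R/g$ converges completes the proof. \hfill$\blacksquare$

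\medskip
\noindent\emph{Proof of Lemma~2.} Fix $\epsilon\in(0,1)$. Let $J=\lceil\lambda Q\rceil$ and $\theta=\epsilon J$. Since $Q\geq B$ is large, we may assume that $\theta>1$.

\emph{a. The random assignments.} We generate assignments $d^1,\ldots,d^J$ in $J$ rounds, independently of $(\pi,\sigma)$. Each node independently partitions the rounds into classes, as follows. For $i=0,\ldots,J-1$, round $i+1$ opens a new class with probability
\[
\omega_i=\frac{\theta}{\theta+i}\geq\frac\epsilon2 ,
\]
and otherwise joins the class of a uniformly chosen earlier round. Each class receives an independent uniform label from $[Q]$. In each round, the node requests the label of that round's class. In particular, every $d^i$ is uniform on $[Q]^K$. The expected number of classes at a node is
\begin{equation}\label{eq:Omega}
\Omega\triangleq\sum_{i<J}\omega_i\leq1+\epsilon J\ln(1+1/\epsilon).
\end{equation}

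Write $\theta^{(i)}=\theta(\theta+1)\cdots(\theta+i-1)$. By induction on $i$, a given partition of $[i]$ into classes of sizes $n_1,\ldots,n_m$ has probability $\theta^m\prod_j(n_j-1)!/\theta^{(i)}$. This formula has three consequences.
\begin{enumerate}
\item[(P1)] The rounds are exchangeable. Hence the process restricted to any fixed set of $t$ rounds has the law of the first $t$ rounds.
\item[(P2)] Condition on the class of round $i+1$ within $[i+1]$ being $\mathcal S\cup\{i+1\}$. Then the rounds in $[i]\setminus\mathcal S$ have the law of the first $i-|\mathcal S|$ rounds, and the label of that class is uniform and independent of them.
\item[(P3)] The probability that exactly $t$ rounds of $[i]$ lie outside the class of round $i+1$ is
\[
p(t|i)=\binom it\frac{\theta\,(i-t)!\,\theta^{(t)}}{\theta^{(i+1)}}=\int_0^1\binom it x^t(1-x)^{i-t}\,\theta x^{\theta-1}\,dx .
\]
Since $\sum_{i\geq t}\binom itx^t(1-x)^{i-t}=1/x$, we have $\sum_{i\geq t}p(t|i)=\frac{\theta}{\theta-1}$.
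\end{enumerate}

Let $k=\pi(s+1)$ and $C_n=(\bZ_s,\bU_n)$. For $0\leq i<J$, we write
\[
P_i=(X_{d^1},\ldots,X_{d^i}),\qquad X=X_{d^{i+1}},\qquad q=d^{i+1}_k,
\]
suppressing the dependence of $X$ and $q$ on $i$. Let $\E_i'$ denote expectation conditioned on the event that round $i+1$ opens a new class at Node $k$. Under $\E_i'$, the tuple $(\pi,\sigma,d^1,\ldots,d^i)$ keeps its law, and $q$ is uniform and independent of it.

The transcripts are functions of $V$. Therefore, for $0\leq n\leq B$,
\begin{align}
Q\big(\psi_s(n)-\psi_{s+1}(n)\big)&=\E I(V;Z_k|C_n)\geq\E I(P_J;Z_k|C_n)\nonumber\\
&=\sum_{i<J}\Big(\E H(X|P_i,C_n)-\E H(X|P_i,C_n,Z_k)\Big).\label{eq:chain}
\end{align}
We now compare each of the two terms with its counterpart for a new request.

\emph{b. The first term.} Let $Y$ be the number of nodes outside $\{\pi(1),\ldots,\pi(s)\}$ that open a new class in round $i+1$. It is binomial, with mean
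\[
\nu_i=\omega_i(K-s)\geq\nu\triangleq\epsilon(K-s)/2 .
\]
The quantity $G=H(X|P_i,C_n)\in[0,R]$ does not depend on which of these $K-s$ nodes is called $k$. Averaging over that choice gives $\E_i'G=\E[GY]/\nu_i$. Since $\E|Y-\nu_i|\leq\sqrt{\nu_i}$, we get
\begin{equation}\label{eq:first}
\E H(X|P_i,C_n)\ \geq\ \E_i'H(X|P_i,C_n)-\frac{R}{\sqrt\nu}.
\end{equation}

\emph{c. The second term.} If round $i+1$ joins an old class at Node $k$, then $V_q$ can be decoded from $(P_i,Z_k)$. Otherwise we use $H(V_q)=1$. Hence
\[
\E H(X|P_i,C_n,Z_k)\leq\E H(X|P_i,C_n,Z_k,V_q)+\omega_i .
\]
Define $\rho(i,n)\triangleq\E_i'H(X|P_i,C_n,Z_k,V_q)\in[0,R]$.

Let $\mathcal S\subseteq[i]$ be the set of earlier rounds in the class of round $i+1$ at Node $k$. Removing their transcripts from the conditioning can only increase the entropy. Fix $\pi$, $\sigma$ and $\mathcal S$, let $t=i-|\mathcal S|$, and consider the $t$ remaining earlier rounds together with round $i+1$. The other nodes are independent of $\mathcal S$, so by (P1) their requests have the law of the first $t+1$ rounds. By (P2), the requests of Node $k$ have the law of the first $t$ rounds followed by a new class. Thus
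\[
\E H(X|P_i,C_n,Z_k,V_q)\leq\sum_{t\leq i}p(t|i)\rho(t,n).
\]
Summing over $i$ and applying (P3), we obtain
\begin{equation}\label{eq:second}
\sum_{i<J}\E H(X|P_i,C_n,Z_k)\ \leq\ \sum_{i<J}\rho(i,n)+\frac{JR}{\theta-1}+\Omega .
\end{equation}

Let $D(i,n)\triangleq H(X|P_i,C_n)-H(X|P_i,C_n,Z_k,V_q)$. Combining \eqref{eq:chain}, \eqref{eq:first} and \eqref{eq:second} gives
\begin{equation}\label{eq:mid}
Q\big(\psi_s(n)-\psi_{s+1}(n)\big)\ \geq\ \sum_{i<J}\E_i'D(i,n)-J\zeta,\qquad
\zeta\triangleq\frac R{\sqrt\nu}+\frac R{\theta-1}+\frac\Omega J .
\end{equation}

\emph{d. Decoding the new request.} Let $b^*$ be the block containing $q$. For each block $b$, let
\[
\ell(b)=I\big(X;U_b\,\big|\,P_i,\bZ_s,\text{the blocks preceding $b$ in $\sigma$}\big).
\]
By the chain rule, $\sum_b\ell(b)\leq R$. For $0\leq n<B$, define
\[
e(i,n)=\frac BQ\,\E H(U_{\sigma(n+1)}|P_i,\bZ_{s+1},\bU_n),\qquad
\bar\ell(i,n)=\E_i'\big[\ell(b^*)\,\big|\,b^*=\sigma(n+1)\big].
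\]
Given $b^*=\sigma(n+1)$, the tuple $(\pi,\sigma,d^1,\ldots,d^i)$ still keeps its law, and $q$ is uniform in block $\sigma(n+1)$. Subadditivity of entropy therefore gives
\begin{equation}\label{eq:e}
\E_i'\big[H(V_q|P_i,C_n,Z_k)\,\big|\,b^*=\sigma(n+1)\big]\geq e(i,n).
\end{equation}

The quantity $D(i,n)$ depends on $\sigma$ only through the set $\{\sigma(1),\ldots,\sigma(n)\}$. We distinguish two cases.

With probability $1-n/B$, the block $b^*$ is outside this set. By symmetry we may then condition on $b^*=\sigma(n+1)$. Since Node $k$ decodes $V_q$ from $X$,
\[
D(i,n)\geq I(X;V_q|P_i,C_n,Z_k)=H(V_q|P_i,C_n,Z_k).
\]

With probability $n/B$, the block $b^*$ is inside this set, and we may condition on $b^*=\sigma(n)$. Then $C_n=(C_{n-1},U_{b^*})$ contains $V_q$, and
\begin{align*}
D(i,n)&=I(X;Z_k|P_i,C_{n-1},U_{b^*})\\
&\geq I(X;U_{b^*}|P_i,C_{n-1},Z_k)-I(X;U_{b^*}|P_i,C_{n-1})\\
&\geq H(V_q|P_i,C_{n-1},Z_k)-\ell(b^*).
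\end{align*}
The first inequality follows by expanding $I(X;Z_k,U_{b^*}|P_i,C_{n-1})$ in both orders. The second uses decodability.

By \eqref{eq:e}, and omitting terms whose coefficient is zero,
\[
\E_i'D(i,n)\geq\Big(1-\frac nB\Big)e(i,n)+\frac nB\big(e(i,n-1)-\bar\ell(i,n-1)\big).
\]
When we sum over $0\leq n\leq B$, each $e(i,n)$ gets total weight $1+1/B$, and each $\bar\ell(i,n)$ is subtracted with weight at most $1$. By the chain rule over the blocks,
\begin{equation}\label{eq:area}
\sum_{n=0}^B\E_i'D(i,n)\ \geq\ \frac BQ\,\E H(V|P_i,\bZ_{s+1})-B\,\E_i'\ell(b^*).
\end{equation}

\emph{e. Bounding the two terms of \eqref{eq:area}.} Among the $Y$ nodes counted in step b, let $Y_b$ be the number whose new label lies in block $b$. It is binomial with mean $\nu_i/B$, so $\sum_b\E Y_b^2\leq\nu_i+\nu_i^2/B$. The function $\ell$ does not depend on the choice of $k$. Hence
\begin{equation}\label{eq:leak}
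\E_i'\ell(b^*)=\frac1{\nu_i}\E\sum_bY_b\,\ell(b)\leq\frac R{\nu_i}\E\max_bY_b
\leq\frac R{\nu_i}\Big(\sum_b\E Y_b^2\Big)^{1/2}\leq R\sqrt{\frac1\nu+\frac1B}.
\end{equation}

To bound $H(P_i|\bZ_{s+1})$, first reveal all vectors requested by Nodes $\pi(1),\ldots,\pi(s+1)$. Their expected number is at most $(s+1)\Omega$. After that, each transcript has expected entropy at most $y_{s+1}$. Therefore
\begin{equation}\label{eq:rest}
\E H(V|P_i,\bZ_{s+1})\geq Qf_{s+1}-\E H(P_i|\bZ_{s+1})\geq Qf_{s+1}-i\,y_{s+1}-(s+1)\Omega .
\end{equation}

\emph{f. Conclusion.} Sum \eqref{eq:mid} over $0\leq n\leq B$, insert \eqref{eq:area}--\eqref{eq:rest}, and divide by $QB/2$. Using $B+1\leq2B$, we obtain
\[
a_s-a_{s+1}\ \geq\ \frac{2J}Qf_{s+1}-\frac{J^2}{Q^2}y_{s+1}
-\frac{2J}Q\left(\frac{(s+1)\Omega}Q+R\sqrt{\frac1\nu+\frac1B}+2\zeta\right).
\]
As $K,B\to\infty$, we have $J/Q\to\lambda$ and $\nu,\theta\to\infty$, while $f_{s+1}\leq1$ and $y_{s+1}\leq R_0$. By \eqref{eq:Omega}, the right-hand side is at least
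\[
2\lambda f_{s+1}-\lambda^2y_{s+1}-2\lambda\big((s+1)\lambda+2\big)\,\epsilon\ln(1+1/\epsilon)-o(1),
\]
uniformly over the schemes under consideration. Choosing $\epsilon$ small enough proves Lemma~2. \hfill$\blacksquare$

\section{Converse of Theorem 2}
Without locality, $a_0-a_1$ can be almost $2\mu$, and Lemma~2 for $s=0$ alone loses the factor $2$ again. However, a node with such contents knows little about any single output function, and this strengthens the sequential bound \eqref{eq:seq}. The next lemma expresses both effects.

Consider a regular sequence with limit $(\bar\mu,\bar R)$. By a diagonal argument, we pass to a subsequence on which $f_s$, $a_s$ and $y_s$ converge for every $s$. In this section the same symbols denote their limits. By \eqref{eq:basic}, we have $a_0=1$, $y_0\leq\bar R$ and $f_s\geq1-s\bar\mu$.

\begin{lemma}
For every $s\geq0$, the limits satisfy $a_s\leq f_s$ and
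\[
(a_s-a_{s+1})\,y_{s+1}\geq f_{s+1}^2,\qquad (y_s-y_{s+1})\,a_{s+1}\geq f_{s+1}^2 .
\]
\end{lemma}

\noindent\emph{Proof of Theorem~2.} By Lemma~1 with $c=2/3$ and $w=1$, it suffices to prove $\bar R\geq\frac23\cdot\frac{1-\bar\mu}{\bar\mu}$ for every regular sequence.

\emph{Case $\bar\mu\leq1/2$.} Let $u_s=1/\bar\mu-s$ and $\xi_s=a_sy_s/\bar\mu^2$. Suppose that $u\triangleq u_{s+1}>0$. By Lemma~3, $\xi_{s+1}>0$, and both $a_sy_{s+1}$ and $y_sa_{s+1}$ are at least $\bar\mu^2(\xi_{s+1}+u^2)$. Multiplying these two bounds gives
\begin{equation}\label{eq:rec}
\xi_s\ \geq\ \frac{(\xi_{s+1}+u^2)^2}{\xi_{s+1}}\ \geq\ 4u^2 .
\end{equation}
We show by downward induction on $s$ that $\xi_s\geq\frac23u_s^2(u_s-1)=\frac23u(u+1)^2$ whenever $u_s\geq2$.

If $1\leq u\leq3$, this follows from \eqref{eq:rec}, because $(u+1)^2\leq6u$. If $u>3$, the induction hypothesis gives $\xi_{s+1}\geq\frac23u^2(u-1)\geq u^2$. The middle expression in \eqref{eq:rec} is increasing for $\xi_{s+1}\geq u^2$, so
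\[
\xi_s\geq\frac23u^2(u-1)+2u^2+\frac{3u^2}{2(u-1)}\geq\frac23u^3+\frac43u^2+\frac23u=\frac23u(u+1)^2 .
\]
At $s=0$ we obtain $\bar R\geq y_0=\bar\mu^2\xi_0\geq\frac23(1/\bar\mu-1)$.

\emph{Case $\bar\mu>1/2$.} Lemma~3 with $s=0$ gives $0<a_1<1$ and
\[
\bar R\geq(y_0-y_1)+y_1\geq\frac{f_1^2}{a_1}+\frac{f_1^2}{1-a_1}=\frac{f_1^2}{a_1(1-a_1)} .
\]
If $f_1\geq1/2$, this is at least $1$. Otherwise $a_1\leq f_1<1/2$, and it is at least $\frac{f_1}{1-f_1}$. In both cases $\bar R\geq\frac{1-\bar\mu}{\bar\mu}$. This is more than we need, and it agrees with the exact result of~\cite{YMA2} in this range. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Lemma~3.} We first work before taking limits. The decrements
\[
\psi_s(n)-\psi_s(n+1)=\tfrac1Q\,\E H(U_{\sigma(n+1)}|\bZ_s,\bU_n)
\]
lie in $[0,1/B]$ and are nonincreasing in $n$. Also $\psi_s(B)=0$. Hence $\psi_s(n)\leq f_s(1-n/B)$, which gives $a_s\leq f_s$ in the limit.

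The two products in the lemma are nonnegative, so we may assume that $f_{s+1}>0$ in the limit. By Lemma~2, the limits satisfy $a_s-a_{s+1}\geq2\lambda f_{s+1}-\lambda^2y_{s+1}$ for every $\lambda>0$. This forces $y_{s+1}>0$, and the choice $\lambda=f_{s+1}/y_{s+1}$ gives the first inequality.

For the second, let $\Delta=B(\psi_{s+1}(s)-\psi_{s+1}(s+1))\in[0,1]$. The $s+1$ requests in \eqref{eq:seq} lie in distinct blocks with probability at least $1-(s+1)^2/B$. On this event, condition on the entire blocks of the first $s$ requests, and use subadditivity in the last block. We obtain
\[
y_s-y_{s+1}\geq\Delta-(s+1)^2/B .
\]
The first $s$ decrements of $\psi_{s+1}$ are at most $1/B$, and the others are at most $\Delta/B$. Thus, uniformly in $n$,
\[
\psi_{s+1}(n)\ \geq\ f_{s+1}-\frac nB\,(y_s-y_{s+1})-o(1).
\]
Taking $n=B$ shows that $y_s-y_{s+1}\geq f_{s+1}$ in the limit. Since $\psi_{s+1}\geq0$, summing over $n$ gives
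\[
a_{s+1}\geq2\int_0^1\big(f_{s+1}-\gamma(y_s-y_{s+1})\big)_+\,d\gamma=\frac{f_{s+1}^2}{y_s-y_{s+1}},
\]
where $x_+=\max\{x,0\}$. \hfill$\blacksquare$

\section{Proof of Theorem 3}
We construct a polymatroid that depends on only three counts: the number of nodes, the number of transcripts, and the number of vectors that are given or directly decodable.

Let $\alpha=\frac{3M}{4\sqrt Q}$ and $\beta=\frac1{2\alpha}$, and define
\[
\Psi(x,y)=\tfrac23xy+\tfrac13x^2y^2 .
\]
For real $s,t,z\geq0$, put $n=Q-z$. Set $\Phi(s,t,z)=0$ if $n\leq0$. Otherwise set
\[
\Phi(s,t,z)=n\,\Psi(x,y),\qquad x=\Big(1-\frac{\alpha s}{\sqrt n}\Big)_+,\qquad y=\Big(1-\frac{\beta t}{\sqrt n}\Big)_+ .
\]

\begin{lemma}
The function $\Phi$ is nonincreasing in each coordinate. Moreover, for all $p,u,v\in[0,\infty)^3$,
\[
\Phi\big(p+u+v+(0,0,u_1v_2)\big)+\Phi(p)\ \geq\ \Phi(p+u)+\Phi(p+v).
\]
\end{lemma}

\noindent\emph{Proof of Theorem~3.} For a set $\mathcal A$ of symbols, let $s$ and $t$ be the numbers of symbols $Z_k$ and $X_d$ in $\mathcal A$, respectively. Let
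\[
\mathcal D(\mathcal A)=\{q:V_q\in\mathcal A\}\cup\{d_k:Z_k\in\mathcal A,\ X_d\in\mathcal A\}.
\]
Define $p(\mathcal A)=(s,t,|\mathcal D(\mathcal A)|)$ and $h(\mathcal A)=Q-\Phi(p(\mathcal A))$.

We have $\Phi(0,0,z)=Q-z$ for $z\leq Q$, and $\Phi(s,t,Q)=0$. This gives property 1, including $h(\emptyset)=0$. Property 2 holds by the definition of $\mathcal D$. Since $1-\Psi(x,1)\leq\frac43(1-x)$ on $[0,1]$,
\[
h(Z_k)\leq\tfrac43\alpha\sqrt Q=M,\qquad h(X_d)\leq\tfrac43\beta\sqrt Q=\frac{8Q}{9M},
\]
which is property 3. The function $h$ is nondecreasing because $\Phi$ is nonincreasing.

For submodularity, it suffices to consider two distinct symbols $i,j\notin\mathcal A$. If they consist of one $Z_k$ and one $X_d$, name them so that $i=Z_k$. Let $p=p(\mathcal A)$, $u=p(\mathcal A\cup\{i\})-p$ and $v=p(\mathcal A\cup\{j\})-p$. The set $\mathcal D(\mathcal A\cup\{i,j\})$ is the union of $\mathcal D(\mathcal A\cup\{i\})$ and $\mathcal D(\mathcal A\cup\{j\})$, together with the single element $d_k$ when $(i,j)=(Z_k,X_d)$. In that case $u_1v_2=1$. Hence, coordinate by coordinate,
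\[
p(\mathcal A\cup\{i,j\})\leq p+u+v+(0,0,u_1v_2).
\]
Lemma~4 now gives $h(\mathcal A\cup\{i,j\})+h(\mathcal A)\leq h(\mathcal A\cup\{i\})+h(\mathcal A\cup\{j\})$.

Finally, $R=\frac{8Q}{9M}$ corresponds to the load $L=R/K=\frac8{9r}$. \hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Lemma~4.} The function $\Phi$ is locally Lipschitz. Subscripts denote partial derivatives in this proof. In the region where $n,x,y>0$,
\begin{align*}
-\Phi_s&=\alpha\sqrt n\,\Psi_x,\qquad -\Phi_t=\beta\sqrt n\,\Psi_y,\\
-\Phi_z&=\Psi+\tfrac12\big((1-x)\Psi_x+(1-y)\Psi_y\big)=\tfrac13\big(x+y+xy(x+y-xy)\big).
\end{align*}
Outside this region, the three derivatives vanish almost everywhere. All three expressions are nonnegative and nondecreasing in $n$, $x$ and $y$, and these in turn are nonincreasing in $s$, $t$ and $z$. Hence $\Phi$ is nonincreasing, and all its second partial derivatives are nonnegative as distributions.

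In the same region, $\Phi_{st}=\alpha\beta\Psi_{xy}=\frac13(1+2xy)$, and so
\begin{equation}\label{eq:pde}
\Phi_{st}+\Phi_z=\tfrac13(1-x)(1-y)(1+xy)\geq0 .
\end{equation}
Since $\Phi_{st}$ is a nonnegative measure and $\Phi_z$ vanishes almost everywhere outside the region, $\Phi_{st}+\Phi_z\geq0$ holds as a distribution on $(0,\infty)^3$.

All of these inequalities have constant coefficients, so they are preserved when $\Phi$ is averaged over small positive translations with a smooth kernel. By continuity, it suffices to prove the lemma for such a smooth average. For $a,b\in[0,1]$, let
\[
\Theta(a,b)=\Phi\big(p+au+bv+(0,0,ab\,u_1v_2)\big).
\]
Then $\Theta_{ab}$ equals $u_1v_2\Phi_z$ plus the Hessian of $\Phi$ evaluated on the vectors $u+(0,0,b\,u_1v_2)$ and $v+(0,0,a\,u_1v_2)$. The Hessian and both vectors have nonnegative entries. Therefore $\Theta_{ab}\geq u_1v_2(\Phi_{st}+\Phi_z)\geq0$. Integrating over the unit square gives $\Theta(1,1)+\Theta(0,0)\geq\Theta(1,0)+\Theta(0,1)$, as required. \hfill$\blacksquare$

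\section{Concluding Remarks and Future Directions}
We showed that the computation-communication tradeoff of CDC, including its leading constant, continues to hold when the Map outputs are coded in an arbitrary nonlinear way, as long as one of the two phases is local. The same converse proves the asymptotic optimality of uncoded placement in coded caching within these classes. Three questions remain open.

\textbf{Unrestricted Schemes.} For $1\ll r\ll K$ and large $M$, the optimal unrestricted load lies asymptotically between $\frac2{3r}$ and $\frac1r$. By Theorem~3, either a non-local scheme improves on CDC by a constant factor, or a matching converse must go beyond Shannon-type inequalities in the original variables.

\textbf{The Limit of Shannon-Type Bounds.} In the same regime, the best bound that these inequalities can prove lies between $\frac{2}{3r}$ and $\frac{8}{9r}$. We have not determined its constant.

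\textbf{Fixed Computation Load.} Our converses are asymptotic in $r$. We do not know whether an oblivious coded Map phase can improve on $\Lc(r)$ in the framework of~\cite{CDC} by a lower-order amount.

\end{document}
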